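\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\title{Inversion diameter and maximum degree: below the factor two}
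\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inversion diameter $\diam(\I(G))$ of a graph $G$ is the least $t$ such that any orientation of $G$ can be turned into any other in at most $t$ steps, where a step reverses all the arcs inside a set of vertices.
Havet, H\"orsch and Rambaud proved that it is at most $2\Delta-1$ for graphs of maximum degree $\Delta\geq 1$, and conjectured that it is at most $\Delta$.
We show that $\diam(\I(G))\leq (\log_2 3+o(1))\Delta$ for every graph $G$, where $\log_2 3<1.585$.
As a consequence, $\diam(\I(G))\leq (1.781+o(1))\sqrt{|E(G)|}$.
We also obtain the asymptotically optimal bound $(1+o(1))\Delta$ when every neighbourhood induces a graph of degeneracy $o(\Delta)$.
The conjecture itself remains open.

\medskip
\noindent{\bf Keywords:} inversion graph; diameter; maximum degree; Gauss sum; local lemma.
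\end{abstract}

\section{Introduction}

To {\bf invert} a set $X$ of vertices of an oriented graph is to reverse every arc whose two ends lie in $X$.
This operation goes back to Belkhechine et al.~\cite{BBBP10}, who asked how many inversions are needed to make an oriented graph acyclic.
Havet, H\"orsch and Rambaud~\cite{HHR26} considered the associated reconfiguration problem.
The {\bf inversion graph} $\I(G)$ of a labelled graph $G$ has one vertex for each orientation of $G$, and joins two orientations when they differ by one inversion.
Its diameter is the {\bf inversion diameter} of $G$.

They bounded this parameter in terms of the acyclic chromatic number, the treewidth and the maximum degree.
The first two questions are now settled: the optimal bounds are $2\chi_a(G)-2$, by Wang and Yang~\cite{WY26}, and twice the treewidth, by~\cite{HHR26} and Wang et al.~\cite{WWYL26}.
For the maximum degree, it is shown in~\cite{HHR26} that $\diam(\I(G))\leq 2\Delta(G)-1$ whenever $G$ has an edge, and that $K_{\Delta+1}$ and $K_{\Delta,\Delta}$ have inversion diameter $\Delta$.

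\begin{conjecture}[\cite{HHR26}]\label{conj:Delta}
Every graph $G$ satisfies $\diam(\I(G))\leq\Delta(G)$.
\end{conjecture}

The conjecture holds for $\Delta\leq 2$~\cite{HHR26} and, by a computer-assisted proof, for $\Delta=3$~\cite{WWYL26}.
It holds up to an additive term $\log\Delta$ for bipartite graphs~\cite{HHR26} and more generally for triangle-free graphs, as proved by Arana et al.~\cite{ABB26}.
For arbitrary graphs, the factor $2$ has not been lowered, as far as we know.
Our main result lowers it to $\log 3<1.585$ (all logarithms are in base $2$).

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every graph $G$ of maximum degree $\Delta$ satisfies
\[
\diam(\I(G))\leq \Delta\log 3+C\Delta^{23/24}.
\]
\end{theorem}

No attempt is made to optimise the error term.
Answering a question from~\cite{HHR26}, Bo et al.~\cite{BLLY26} proved that $\diam(\I(G))\leq 2\sqrt{|E(G)|}$, and noted that the best constant is at least $\sqrt2$.
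Their vertex-deletion argument, applied to Theorem~\ref{thm:main}, gives the constant $\sqrt{2\log 3}<1.781$ in the limit.

\begin{corollary}\label{cor:edges}
Every graph $G$ with $m$ edges satisfies $\diam(\I(G))\leq\big(\sqrt{2\log 3}+o(1)\big)\sqrt{m}$ as $m\to\infty$.
\end{corollary}

We also extend the asymptotic form of the result of Arana et al. to graphs which may contain many triangles.

\begin{theorem}\label{thm:sparse}
Let $\tau$ and $\Delta$ be integers with $1\leq\tau<\Delta$, and let $G$ be a graph of maximum degree at most $\Delta$ in which every neighbourhood induces a $\tau$-degenerate graph. Then
\[
\diam(\I(G))\leq \Delta+\tau\big(\log(\Delta/\tau)+3\big)+\log\Delta+1 .
\]
\end{theorem}

In particular, $\diam(\I(G))\leq(1+o(1))\Delta$ if every edge lies in $o(\Delta)$ triangles. The graph $K_{\Delta,\Delta}$ shows that this is asymptotically best possible.

Let us outline the proof of Theorem~\ref{thm:main}.
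As in~\cite{HHR26}, we assign vectors over $\F$ to the vertices so as to obtain prescribed scalar products on the edges.
At any time, the vectors available for a vertex $u$ form an affine space, with direction $U_u$.
We keep track of the rank of the scalar product on $U_u\times U_v$ for each edge $uv$ whose ends have no vector yet.
In the worst case this rank drops by two when a common neighbour of $u$ and $v$ receives its vector, and this accounts for the factor $2$.
We choose the vectors at random, and express the expectation of $2^{-\mathrm{rank}}$ as a sum of quadratic Gauss sums indexed by subgraphs of $G$.
Up to a polynomial factor, this sum is bounded by the contribution of the complete bipartite subgraphs.
In a suitable ordering of $V(G)$, that contribution grows by a factor of at most $3$ for each new neighbour.

Choosing each vector at random subject to the earlier constraints is the method of Lov\'asz, Saks and Schrijver~\cite{LSS89} for real orthogonal representations.
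The ordering is the one used, in the complement graph, by Hall~\cite{Hall} in his work on faithful orthogonal representations.
Both rely on generic real vectors, which have no counterpart over $\F$.

\paragraph*{Structure of the paper}

Section~\ref{sec:tools} gathers the algebraic and probabilistic tools.
Section~\ref{sec:sparse} contains the short proof of Theorem~\ref{thm:sparse}.
Section~\ref{sec:general}, which does not depend on it, is devoted to Theorem~\ref{thm:main} and Corollary~\ref{cor:edges}.
Section~\ref{sec:conclusion} discusses the remaining gap.

\paragraph*{Notation}

We write $[k]=\{1,\dots,k\}$, and $G\langle X\rangle$ for the subgraph of $G$ induced by $X$.
The space $\F^t$ carries the standard scalar product, and $S^\bot$ is the set of vectors orthogonal to all of $S$.
For subspaces $U$ and $T$, we let $\rk(U,T)$ be the rank of the scalar product on $U\times T$.
Vectors $\x_1,\dots,\x_k$ are {\bf independent on $U$} if the linear forms $\y\mapsto\x_i\cdot\y$ are linearly independent on $U$.
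A {\bf realisation} of a function $\pi\colon E(G)\to\F$ in dimension $t$ is a family $(\x_u)_{u\in V(G)}$ of vectors of $\F^t$ with $\x_u\cdot\x_v=\pi(uv)$ for all $uv\in E(G)$.

\section{Some tools}\label{sec:tools}

Recording which of $t$ inverted sets contain each vertex gives the following reformulation.

\begin{observation}[{\cite[Observation~2.2]{HHR26}}]\label{obs:vectors}
For $t\geq 1$, we have $\diam(\I(G))\leq t$ if and only if every function $\pi\colon E(G)\to\F$ has a realisation in dimension $t$.
\end{observation}

We shall use three elementary facts about subspaces $U,T$ of $\F^t$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Replacing $U$ or $T$ by a subspace of codimension $k$ lowers $\rk(U,T)$ by at most $k$, and does not raise it.
\item\label{R2} If $\x$ is uniform in an affine space with direction $U$, then $\Prob[\x\in T^\bot]\leq 2^{-\rk(U,T)}$.
\item\label{R3} If $\y\in U$ and $\y'\in T$ are uniform and independent, then $\E\,(-1)^{\y\cdot\y'}=2^{-\rk(U,T)}$.
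\end{enumerate}

Let $F$ be a graph in which each vertex $a$ is equipped with a non-empty affine subspace $A_a$ of $\F^t$, with direction $U_a$.
Put $\rho(ab)=\rk(U_a,U_b)$. The {\bf Gauss sum} of $F$ is
\[
\gamma(F)=\E\,(-1)^{\sum_{ab\in E(F)}\x_a\cdot\x_b},
\]
where the vectors $\x_a\in A_a$ are uniform and independent.
Let $\omega_F$ be the alternating form on the external direct sum $\bigoplus_a U_a$ given by $\omega_F(\y,\y')=\sum_{ab\in E(F)}(\y_a\cdot\y'_b+\y_b\cdot\y'_a)$, and let $h(F)$ be half of its rank.
Passing to an induced subgraph restricts $\omega_F$, and so does not increase $h$. In particular, $h(F)\geq\rho(ab)$ for every edge $ab$ of $F$.

\begin{lemma}\label{lem:gauss}
We have $|\gamma(F)|\leq 2^{-h(F)}$.
Moreover, let $M$ be an induced matching of $F$, let $a,b$ be distinct vertices outside $V(M)$, and put $h_0=\rho(ab)/2+\sum_{cd\in M}\rho(cd)$.
\begin{enumerate}[label=(\roman*)]
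\item\label{g1} If $ab\in E(F)$ and no edge of $M$ meets both $N_F(a)$ and $N_F(b)$, then $h(F)\geq h_0$.
\item\label{g2} Let $F'$ have the same vertices and affine spaces as $F$. If the subgraphs of $F$ and $F'$ induced by $V(M)\cup\{a,b\}$ differ exactly in the edge $ab$, then $\max\{h(F),h(F')\}\geq h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(\x)$ be the exponent in the definition of $\gamma(F)$.
Then $\gamma(F)^2=\E_\y\E_\x(-1)^{Q(\x+\y)+Q(\x)}$, with $\y$ uniform in $\bigoplus_aU_a$.
The inner expectation vanishes unless $\y$ lies in the radical of $\omega_F$, which has probability $2^{-2h(F)}$. This proves the first statement.

For the rest, we may assume that $V(F)=V(M)\cup\{a,b\}$.
For each $cd\in M$, choose subspaces of $U_c$ and $U_d$ of dimension $\rho(cd)$ between which the scalar product is non-degenerate, and let $W_{cd}$ be their direct sum.
As $M$ is induced, the spaces $W_{cd}$ are pairwise orthogonal for $\omega_F$, and $\omega_F$ is non-degenerate on $W=\bigoplus_{cd\in M}W_{cd}$.
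For $\y\in U_a\oplus U_b$, let $p(\y)\in W$ be the vector such that $\y+p(\y)$ is $\omega_F$-orthogonal to $W$.
The rank of $\omega_F$ is at least $\dim W=2\sum_{cd\in M}\rho(cd)$ plus the rank of the form
\[
\widetilde\omega_F(\y,\y')=\omega_F\big(\y+p(\y),\y'+p(\y')\big)=\omega_F(\y,\y')+\omega_F\big(p(\y),p(\y')\big)
\]
on $U_a\oplus U_b$.
Under the hypothesis of~\ref{g1}, $p(U_a)$ and $p(U_b)$ involve disjoint sets of summands $W_{cd}$.
So $\widetilde\omega_F$ is the scalar product on $U_a\times U_b$, and its rank is at least $\rho(ab)$.
Under the hypothesis of~\ref{g2}, the term $\omega_F(p(\y),p(\y'))$ is the same for $F$ and $F'$.
So $\widetilde\omega_F-\widetilde\omega_{F'}$ has rank $2\rho(ab)$, and one of the two forms has rank at least $\rho(ab)$.
\end{proof}

Finally, we need two classical results on independent random variables.

\begin{lemma}[Local Lemma, see~\cite{AS16}]\label{lem:LLL}
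Consider finitely many events, each of probability at most $p$ and each determined by a subset of a family of independent random variables.
If each event shares variables with at most $D$ others and $\mathrm{e}p(D+1)\leq 1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[McDiarmid~\cite{McD89}]\label{lem:McD}
Let $f$ be a real function of at most $k$ independent random variables, such that changing one variable changes $f$ by at most $2$.
Then $\Prob[|f-\E f|\geq\lambda]\leq 2\exp(-\lambda^2/(2k))$ for all $\lambda>0$.
\end{lemma}

\section{Graphs with sparse neighbourhoods}\label{sec:sparse}

Here we choose the vector of a new vertex first, and then correct the vectors of its neighbours.
In a triangle-free graph these corrections do not interact, and one recovers a bound $\Delta+\log\Delta+\bigO(1)$ as in~\cite{ABB26}.
In general we have to make them orthogonal.

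\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $j=\lceil\log(\Delta/\tau)\rceil$ and $t=\Delta+j\tau+\lceil 2^{1-j}\Delta+\log\Delta\rceil$. Then $t$ is at most the claimed bound.
We show by induction on $|V(G)|$ that every $\pi\colon E(G)\to\F$ has a realisation in dimension $t$.
Take a vertex $v$ and a realisation $(\x_u)$ of the restriction of $\pi$ to $G-v$.
List $N(v)$ as $w_1,\dots,w_k$ so that each $w_i$ has at most $\tau$ neighbours among $w_1,\dots,w_{i-1}$.

We construct subspaces $T_1,\dots,T_k$ of dimension at most $j$, and let $p_i$ be the proportion of vectors of $\F^t$ outside $T_1^\bot\cup\dots\cup T_i^\bot$. Thus $p_0=1$.
At step $i$, let $U_i$ be the space of vectors orthogonal to $\x_u$ for all $u\in N(w_i)\setminus\{v\}$, and to $T_l$ for all $l<i$ with $w_lw_i\in E(G)$.
Its dimension is at least $s=t-(\Delta-1)-j\tau\geq 1+2^{1-j}\Delta+\log\Delta$.
If $T_i$ is spanned by $j$ independent uniform vectors of $U_i$, then each vector outside $U_i^\bot$ belongs to $T_i^\bot$ with probability $2^{-j}$.
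Hence we can choose $T_i\subseteq U_i$ with $p_i\geq(1-2^{-j})(p_{i-1}-2^{-s})$.
As $1-x\geq 2^{-2x}$ for $0\leq x\leq 1/2$, we get
\[
p_k\geq(1-2^{-j})^\Delta-\Delta2^{-s}\geq 2^{-2^{1-j}\Delta}-\Delta 2^{-s}>0 .
\]
So some vector $\z$ lies in no $T_i^\bot$.
For each $i$, choose $\y_i\in T_i$ with $\z\cdot(\x_{w_i}+\y_i)=\pi(vw_i)$.
By the definition of the spaces $U_i$, replacing every $\x_{w_i}$ by $\x_{w_i}+\y_i$ preserves the scalar products on all edges of $G-v$.
Setting $\x_v=\z$ completes the realisation, and Observation~\ref{obs:vectors} concludes the proof.
\end{proof}

\section{The bound for arbitrary graphs}\label{sec:general}

Throughout this section, $G$ is a graph of maximum degree $\Delta$ and $\pi\colon E(G)\to\F$ is fixed.
Since $\diam(\I(G))\leq2\Delta$, we may assume that $\Delta$ is larger than an absolute constant, and we use this in estimates without further mention. Set
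\[
q=\lceil\Delta^{1/24}\rceil,\qquad L=q^6,\qquad \sigma=q^{23},\qquad I=\lfloor\Delta/L\rfloor+1,\qquad t_0=\lceil\Delta\log3\rceil+\sigma+1+3q^5I .
\]
We shall realise $\pi$ in dimension $t_0+I=\Delta\log3+\bigO(\Delta^{23/24})$.

\subsection{The ordering and the invariant}\label{sec:setup}

Order $V(G)$ by repeatedly choosing a remaining vertex with as few neighbours as possible among the vertices already chosen.
The {\bf level} $\ell(w)$ of a vertex $w$ is the number of its earlier neighbours. By construction,
\begin{equation}\label{eq:greedy}
\text{if $w$ precedes $u$, then at least $\ell(w)$ neighbours of $u$ precede $w$.}
\end{equation}
So levels are non-decreasing along the ordering, and adjacent vertices have distinct levels.
The sets $X_i=\{w\mid iL\leq\ell(w)<(i+1)L\}$, for $0\leq i<I$, are consecutive intervals which cover $V(G)$.
For $0\leq i\leq I$, let $V_i=X_0\cup\dots\cup X_{i-1}$, and for $u\notin V_i$ let
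\[
r_i(u)=3^{|N(u)\cap V_i|}\cdot2^{3q^5i-t_0}.
\]
The choice of $t_0$ gives $r_i(u)\leq 2^{-\sigma-1}$.

Given vectors $(\x_w)_{w\in V_i}$, put $U_u=\{\x_w\mid w\in N(u)\cap V_i\}^\bot$ for $u\notin V_i$.
An {\bf $i$-configuration} is a family $(\x_w)_{w\in V_i}$ of vectors of $\F^{t_0+i}$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\x_w\cdot\x_{w'}=\pi(ww')$ for every edge $ww'$ of $G\langle V_i\rangle$;
\item\label{C2} for every $u\notin V_i$, the vectors $(\x_w)_{w\in N(u)\cap V_i}$ are linearly independent;
\item\label{C3} $2^{-\rk(U_u,U_v)}\leq r_i(u)+r_i(v)$ for every edge $uv$ of $G-V_i$.
\end{enumerate}

\begin{proposition}\label{prop:round}
Let $0\leq i<I$. If there is an $i$-configuration, then there is an $(i+1)$-configuration.
\end{proposition}

The empty family is a $0$-configuration, and an $I$-configuration is a realisation of $\pi$.
Hence Theorem~\ref{thm:main} follows from Proposition~\ref{prop:round} and Observation~\ref{obs:vectors}.

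To prove the proposition, fix an $i$-configuration and append a coordinate equal to $0$ to all its vectors.
This preserves~\ref{C1}--\ref{C3}. From now on all vectors lie in $\F^{t_0+i+1}$, and the spaces $U_u$ are taken there.
Write $X=X_i$, $Z=V(G)\setminus V_{i+1}$ and $r=r_i$.
For $u\in X\cup Z$, the set
\[
A_u=\{\x\mid \x\cdot\x_w=\pi(uw)\text{ for all }w\in N(u)\cap V_i\}
\]
is a non-empty affine space with direction $U_u$, by~\ref{C2}. \emph{The last coordinate is unconstrained in $A_u$ and in $U_u$.}
With $\rho(ab)=\rk(U_a,U_b)$, every edge $ab$ of $G\langle X\cup Z\rangle$ satisfies
\begin{equation}\label{eq:rho}
2^{-\rho(ab)}\leq r(a)+r(b)\leq2^{-\sigma}.
\end{equation}
For $u\in Z$, let $n_u=|N(u)\cap X|$ and $r^+(u)=3^{n_u}r(u)$, so that $r_{i+1}(u)=2^{3q^5}r^+(u)$.

By~\eqref{eq:greedy} applied to the first vertex outside $V_i$, every vertex of $X\cup Z$ has at least $iL$ neighbours in $V_i$.
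So each $w\in X$ has fewer than $L$ earlier neighbours in $X$.
Using~\eqref{eq:greedy} once more, for all $w\in X$ and $u\in Z$ we have
\begin{equation}\label{eq:r}
r(w)\leq 3^Lr(u)\qquad\text{and}\qquad r(w)\leq r^+(u)\leq 2^{-\sigma-1}.
\end{equation}
A path of $G\langle X\rangle$ is {\bf descending} if each of its vertices comes earlier in the ordering than the previous one.
Levels strictly decrease along such a path, so it has at most $L$ vertices.

For an edge $uv$ of $G\langle Z\rangle$, we write
\[
Y=(N(u)\cup N(v))\cap X\qquad\text{and}\qquad\beta=r^+(u)+r^+(v).
\]
The edge $uv$ is {\bf small} if $n_u,n_v\leq q^9$, and {\bf large} otherwise.

\subsection{Bicliques and Gauss sums}\label{sec:bicliques}

Let $uv$ be an edge of $G\langle X\cup Z\rangle$ and let $S\subseteq X\setminus\{u,v\}$.
A {\bf $(u,v)$-biclique over $S$} is a pair $(P,Q)$ of disjoint sets such that $u\in P$, $v\in Q$, $P\cup Q\subseteq S\cup\{u,v\}$, and every vertex of $P$ is adjacent in $G$ to every vertex of $Q$.
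Its {\bf weight} is $\min_{a\in P}r(a)+\min_{b\in Q}r(b)$.
The next lemma is the source of the constant $3$.

\begin{lemma}\label{lem:bicliques}
For every edge $uv$ of $G\langle Z\rangle$, the $(u,v)$-bicliques over $X$ have total weight at most $\beta$.
\end{lemma}

\begin{proof}
Let $S_j$ consist of the first $j$ vertices of $X$, and let $\mu_j(u)=3^{|N(u)\cap S_j|}r(u)$.
For an edge $uv$ of $G\langle(X\cup Z)\setminus S_j\rangle$, let $B_j(u,v)$ be the total weight of the $(u,v)$-bicliques over $S_j$.
We prove by induction on $j$ that $B_j(u,v)\leq\mu_j(u)+\mu_j(v)$ for all such edges. For $j=0$, equality holds.

Let $S_{j+1}=S_j\cup\{w\}$ and $u,v\notin S_{j+1}$.
Let $\varepsilon_u=1$ if $uw\in E(G)$ and $\varepsilon_u=0$ otherwise, and define $\varepsilon_v$ likewise.
If $(P,Q)$ is a $(u,v)$-biclique over $S_{j+1}$ with $w\in Q$, then $\varepsilon_u=1$, and $(P,Q\setminus\{v\})$ is a $(u,w)$-biclique over $S_j$ of no smaller weight.
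This map is injective, and the case $w\in P$ is symmetric. Therefore
\[
B_{j+1}(u,v)\leq\mu_j(u)+\mu_j(v)+\varepsilon_u\big(\mu_j(u)+\mu_j(w)\big)+\varepsilon_v\big(\mu_j(v)+\mu_j(w)\big).
\]
By~\eqref{eq:greedy}, $\mu_j(w)\leq\min\{\mu_j(u),\mu_j(v)\}$.
So the right-hand side is at most $(1+2\varepsilon_u)\mu_j(u)+(1+2\varepsilon_v)\mu_j(v)=\mu_{j+1}(u)+\mu_{j+1}(v)$.
\end{proof}

We now show that bicliques control the Gauss sums of all subgraphs.

\begin{lemma}\label{lem:sum}
Let $uv$ be a small edge and let $H=G\langle Y\cup\{u,v\}\rangle$.
Equip each $w\in Y$ with $A_w$, and equip $u$ and $v$ with $U_u$ and $U_v$. Then
\[
\sum_F|\gamma(F)|\leq q^{19}\beta,
\]
where $F$ ranges over the spanning subgraphs of $H$ containing the edge $uv$.
\end{lemma}

\begin{proof}
Call $F$ {\bf heavy} if $2^{-h(F)}>2\beta\cdot2^{-\sigma/2}$.
As $|Y|\leq2q^9$, there are at most $2^{3q^{18}}$ choices for $F$.
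So by Lemma~\ref{lem:gauss}, those which are not heavy contribute at most $\beta$ in total.

By~\eqref{eq:rho} and~\eqref{eq:r}, any two edges $ab,cd$ of $H$ satisfy $2^{-\rho(cd)-\rho(ab)/2}\leq2\beta\cdot 2^{-\sigma/2}$.
Hence Lemma~\ref{lem:gauss} with $M=\{cd\}$ gives the following, for distinct vertices $a,b,c,d$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $F$ is heavy and $ab,cd\in E(F)$, then $a$ is adjacent in $F$ to $c$ or to $d$.
\item\label{b} If $F$ and $F'$ are heavy and both contain $cd$, then $F\langle\{a,b,c,d\}\rangle$ and $F'\langle\{a,b,c,d\}\rangle$ do not differ exactly in the edge $ab$.
\end{enumerate}
Let $F$ be heavy. By~\ref{a}, non-adjacency is transitive on its non-isolated vertices.
So these vertices induce a complete multipartite graph, with $k\geq2$ parts say.
Let $Q$ be the part containing $v$, and let $P$ be the union of the other parts.
Then $(P,Q)$ is a $(u,v)$-biclique over $X$.
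Since $h(F)\geq\rho(ab)$ for all $a\in P$ and $b\in Q$, inequality~\eqref{eq:rho} shows that $|\gamma(F)|$ is at most the weight of $(P,Q)$.

If $k=2$, then $(P,Q)$ determines $F$. By Lemma~\ref{lem:bicliques}, these graphs contribute at most $\beta$.

If $k=3$, then $\gamma(F)=0$.
Indeed, the last coordinates of the vectors $\x_a$ are independent uniform bits, independent of all the other coordinates.
They contribute $\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3$ to the exponent, where $\eta_1,\eta_2,\eta_3$ are their sums over the three parts.
This polynomial equals $1$ on exactly half of $\F^3$.

If $k\geq4$, then $F$ contains a clique $K=\{u,v,b_1,b_2\}$ with $b_1,b_2\in Y$.
We claim that $(P,Q)$ and $K$ determine $F$.
Let $F'$ be a heavy graph with the same non-isolated vertices as $F$, in which $K$ is also a clique.
In both graphs, each $w\in(P\cup Q)\setminus K$ has at least three neighbours in $K$.
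Suppose that $wa$ is an edge of $F$ but not of $F'$ for some $a\in K$.
Then $w$ is adjacent to all of $K\setminus\{a\}$ in $F'$, and to two vertices $c,d$ of $K\setminus\{a\}$ in $F$.
So the two graphs differ on $\{w,a,c,d\}$ exactly in $wa$, contrary to~\ref{b}.
By symmetry, $F$ and $F'$ have the same edges meeting $K$.
Applying~\ref{b} with $cd=uv$ shows that they also have the same edges outside $K$, which proves the claim.
By Lemma~\ref{lem:bicliques}, the graphs with $k\geq4$ contribute at most $|Y|^2\beta$.

Altogether, the sum is at most $(2+4q^{18})\beta\leq q^{19}\beta$.
\end{proof}

\subsection{Random candidates}\label{sec:candidates}

If the vectors of $X$ are drawn one after the other, then the resulting dependencies are too long-ranged for the failure probabilities given by Lemma~\ref{lem:sum}.
We therefore proceed in two stages.
We first draw several mutually compatible candidates for each vertex, and then select one candidate per vertex independently.

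Let $m=q^2$ and $g=4m$. The elements of $\{w\}\times[g]$ are the {\bf copies} of $w\in X$.
Two copies are adjacent when the underlying vertices are adjacent in $G$, and this edge inherits the value of $\pi$.
Go through $X$ in order. For each $w\in X$, let
\[
A_w^*=\{\x\in A_w\mid \x\cdot\x_{w',j}=\pi(ww')\text{ for all earlier }w'\in N(w)\cap X\text{ and all }j\in[g]\}.
\]
Draw $\x_{w,1},\dots,\x_{w,g}$ one after the other, uniformly and independently in $A_w^*$.
If $A^*_w$ is empty, we say that $w$ is {\bf blocked}, and we draw them in $A_w$ instead.
In either case, given the past, $\x_{w,j}$ is uniform in an affine space whose direction has codimension at most $gL=4q^8$ in $U_w$.

A {\bf selection} is a function $s\colon X\to[g]$, and it gives $w$ the vector $\x^s_w=\x_{w,s(w)}$.
For $u\in Z$, let $U_u^s=U_u\cap\{\x^s_w\mid w\in N(u)\cap X\}^\bot$.
For an edge $uv$ of $G\langle Z\rangle$, let $R_s=R_s(uv)=2^{-\rk(U^s_u,U^s_v)}$.
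We say that $s$ {\bf fails at the vertex} $u\in Z$ if the vectors $(\x^s_w)_{w\in N(u)\cap X}$ are not independent on $U_u$.
It {\bf fails at the edge} $uv$ of $G\langle Z\rangle$ if $R_s>2^{3q^5}\beta$.
If no vertex is blocked and $s$ fails nowhere, then adding the vectors $\x^s_w$ yields an $(i+1)$-configuration.

\begin{lemma}\label{lem:independent}
Let $u\in X\cup Z$, and let $P$ be a fixed set of copies of vertices of $N(u)\cap X$.
Suppose that $|P|\leq q^{12}$, or that $u\in Z$ and $P$ contains at most one copy of each vertex.
Then the vectors $(\x_p)_{p\in P}$ are independent on $U_u$ with probability at least $1-2^{-\sigma/2}$.
\end{lemma}

\begin{proof}
Consider the moment when $\x_p$ is drawn, for a copy $p\in P$ of a vertex $w$.
Let $T$ be the subspace of $U_u$ orthogonal to the vectors already drawn for $P$.
The form defined by $\x_p$ on $U_u$ is a combination of the previous ones if and only if $\x_p\in T^\bot$.
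By~\ref{R1} and~\ref{R2}, this has probability at most $2^{gL+|P|-\rho(uw)}$.
In the first case, $2^{|P|-\rho(uw)}\leq2^{q^{12}-\sigma}$.
In the second case, \eqref{eq:rho} and~\eqref{eq:r} give $2^{|P|-\rho(uw)}\leq2^{n_u}\cdot2\cdot3^Lr(u)\leq3^L2^{-\sigma}$.
A union bound over the at most $\Delta$ elements of $P$ concludes the proof.
\end{proof}

Large edges leave enough room for a direct argument.

\begin{lemma}\label{lem:large}
A fixed selection $s$ fails at a given large edge $uv$ with probability at most $2^{-q^8}$.
\end{lemma}

\begin{proof}
Assume that $n_u\geq n_v$, so that $n_u>q^9$.
Put $\theta_u=-\log r(u)-n_u-2gL$ and $\theta_v=-\log r(v)-n_v-2gL$.
Start from $(T_u,T_v)=(U_u,U_v)$ and go through $Y$ in order.
At $w\in Y$, intersect $T_u$ with $\{\x^s_w\}^\bot$ if $w\in N(u)$, and do the same for $T_v$ if $w\in N(v)$.
We end with $(U^s_u,U^s_v)$.

Just before the step at $w$, let $\varrho=\rk(T_u,T_v)$, $K_u=T_u\cap T_v^\bot$ and $K_v=T_v\cap T_u^\bot$.
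An {\bf accident} occurs if $w\in N(u)$, $\varrho\leq\theta_u$ and $\x^s_w\in K_u^\bot$, or if the same holds with $v$ in place of $u$.
The codimension of $K_u$ in $U_u$ is at most $n_u+\varrho$.
By~\ref{R1}, \ref{R2}, \eqref{eq:rho} and~\eqref{eq:r}, an accident of the first kind at $w$ has probability at most
\[
2^{-\rho(uw)+gL+n_u+\theta_u}\leq 2\cdot3^Lr(u)\cdot2^{gL+n_u+\theta_u}=2\cdot3^L\cdot2^{-4q^8},
\]
and the same bound holds for the second kind.
So with probability at least $1-2^{-q^8}$ there is no accident at all. Assume that this is the case.

If $\x^s_w\notin K_u^\bot$, then intersecting $T_u$ with $\{\x^s_w\}^\bot$ does not change $T_u+K_u$, and so changes neither $\varrho$ nor $K_v$. The same holds with $u$ and $v$ exchanged.
Thus $\varrho$ stops decreasing once $\varrho\leq\min\{\theta_u,\theta_v\}$.
Once $\varrho\leq\theta_u$, it decreases only at neighbours of $v$, and by at most $1$ at each of them.
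As no step lowers $\varrho$ by more than $2$, we obtain
\[
R_s\leq\max\{2^{-\rho(uv)},2^{2-\theta_u},2^{2-\theta_v}\}\qquad\text{and}\qquad R_s\leq2^{n_v}\max\{2^{-\rho(uv)},2^{2-\theta_u}\}.
\]
Here $2^{2-\theta_u}=2^{n_u+8q^8+2}r(u)$, and similarly for $v$. Moreover $2^{n_v-\rho(uv)}\leq\beta$ by~\eqref{eq:rho}.
If $n_v\geq n_u/2$, then the first inequality gives $R_s\leq\beta$, because $2^{n+8q^8+2}\leq3^n$ for $n\geq q^9/2$.
Otherwise the second one gives $R_s\leq\beta$, because $2^{3n/2+8q^8+2}\leq3^n$ for $n\geq q^9$.
\end{proof}

Now let $uv$ be a small edge. Call a selection $s$ {\bf poor} for $uv$ if $R_s>2^{q^5}\beta$.
Two selections are {\bf disjoint} if they differ at every vertex of $X$.

\begin{lemma}\label{lem:moment}
Let $uv$ be a small edge and let $s_1,\dots,s_m$ be fixed pairwise disjoint selections.
The probability that all of them are poor for $uv$ is at most $2^{-3q^7/4}$.
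\end{lemma}

\begin{proof}
Let $J=\{(w,s_l(w))\mid w\in Y,\ l\in[m]\}$.
We first compare the distribution of $(\x_p)_{p\in J}$ with a product distribution.
For a copy $p$ of $w$, write $A_p=A_w$. For a set $P$ of copies, let $E(P)$ be the set of edges inside $P$.

Let $D\supseteq Y$ be the set of vertices reachable from $Y$ by descending paths, and let $J^+=D\times[g]$. Then $|D|\leq|Y|L^L$.
Let $\mathcal{E}$ be the following event: for each $w\in D$, the vectors of all the copies of those neighbours of $w$ in $X$ which precede $w$ or belong to $Y$ are independent on $U_w$.
For each $w$ there are at most $g(L+|Y|)\leq q^{12}$ such copies, and they all lie in $J^+$.
By Lemma~\ref{lem:independent}, $\Prob[\mathcal{E}]\geq1-2^{-\sigma/3}$.

Every outcome $(\x_p)_{p\in J^+}$ in $\mathcal{E}$ satisfies the equations of all edges of $E(J^+)$, and has probability $2^{|E(J^+)|}/\prod_{p\in J^+}|A_p|$.
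Let us count those with prescribed values on $J$, by choosing the other vectors in order.
The vector of $p\in J^+\setminus J$ satisfies one equation for each neighbour of $p$ which is earlier or belongs to $J$, and these equations are independent on $A_p$ by the definition of $\mathcal{E}$.
Each edge of $E(J^+)\setminus E(J)$ is used exactly once in this way.
So there are at most $2^{|E(J)|-|E(J^+)|}\prod_{p\in J^+\setminus J}|A_p|$ such outcomes, and there are none unless the equations of $E(J)$ hold.
Hence for every non-negative function $\Phi$ of $(\x_p)_{p\in J}$,
\begin{equation}\label{eq:compare}
\E[\mathbf{1}_{\mathcal{E}}\,\Phi]\leq\E'\Big[\Phi\prod_{pp'\in E(J)}\big(1+(-1)^{\pi(pp')+\x_p\cdot\x_{p'}}\big)\Big],
\end{equation}
where under $\E'$ the vectors $\x_p\in A_p$ are uniform and independent.

Next, $U^s_u$ and $U^s_v$ have codimensions at most $n_u$ and $n_v$ in $U_u$ and $U_v$. So by~\ref{R3},
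\begin{equation}\label{eq:expand}
R_s\leq\E_{\y\in U_u,\,\y'\in U_v}\Big[(-1)^{\y\cdot\y'}\prod_{w\in N(u)\cap X}\big(1+(-1)^{\y\cdot\x^s_w}\big)\prod_{w\in N(v)\cap X}\big(1+(-1)^{\y'\cdot\x^s_w}\big)\Big].
\end{equation}
Form a graph $H^*$ from the graph on $J$ as follows.
For each $l\in[m]$, add two adjacent vertices $u_l$ and $v_l$, equipped with $U_u$ and $U_v$.
Join $u_l$ to $(w,s_l(w))$ for all $w\in N(u)\cap X$, and $v_l$ to $(w,s_l(w))$ for all $w\in N(v)\cap X$.
Thus $H^*$ consists of $m$ disjoint copies of the graph $H$ of Lemma~\ref{lem:sum}, together with some {\bf cross edges} between them, whose ends lie in $J$.
Apply~\eqref{eq:compare} to $\Phi=\prod_lR_{s_l}$, bound each factor by~\eqref{eq:expand}, and expand all products. This gives
\[
\E\Big[\mathbf{1}_{\mathcal{E}}\prod_{l\in[m]}R_{s_l}\Big]\leq\sum_F|\gamma(F)|,
\]
where $F$ ranges over the spanning subgraphs of $H^*$ containing the induced matching $M=\{u_lv_l\mid l\in[m]\}$.

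If $F$ has no cross edge, then $\gamma(F)$ is a product over the $m$ copies of $H$.
By Lemma~\ref{lem:sum}, these terms contribute at most $(q^{19}\beta)^m$.
If $F$ has a cross edge $ab$, then no edge of $M$ meets both $N_F(a)$ and $N_F(b)$.
By Lemma~\ref{lem:gauss}\ref{g1} and~\eqref{eq:rho}, $|\gamma(F)|\leq2^{-m\rho(uv)-\sigma/2}\leq\beta^m2^{-\sigma/2}$.
Since $H^*$ has at most $3q^{22}$ edges, these terms contribute at most $\beta^m$.
The whole sum is thus at most $(q^{20}\beta)^m$.
By Markov's inequality, all the selections $s_l$ are poor with probability at most $2^{-\sigma/3}+(q^{20}2^{-q^5})^m\leq2^{-3q^7/4}$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:round} and Corollary~\ref{cor:edges}}

Call a vertex or an edge of $G\langle Z\rangle$ {\bf bad} if the proportion of selections which fail at it exceeds $\Delta^{-4}$.
This is an event determined by the candidates.

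\begin{lemma}\label{lem:bad}
Each vertex and each edge of $G\langle Z\rangle$ is bad with probability at most $2^{-q^7/2}$, and each vertex of $X$ is blocked with probability at most $2^{-q^7/2}$.
\end{lemma}

\begin{proof}
If $w$ is blocked, then the at most $gL$ vectors defining $A^*_w$ are not independent on $U_w$, so Lemma~\ref{lem:independent} applies.
For a vertex of $Z$ or a large edge, the expected proportion of failing selections is at most $2^{-q^8}$ by Lemmas~\ref{lem:independent} and~\ref{lem:large}, and Markov's inequality suffices.

Let $uv$ be a small edge, and let $\mathcal{B}$ be the event that at least half of all selections are poor for $uv$.
Independently of the candidates, choose independent uniform permutations $\varphi_w$ of $[g]$ for $w\in X$, and put $s_l(w)=\varphi_w(l)$.
The selections $s_1,\dots,s_g$ are pairwise disjoint, and each is uniform.
If $\mathcal{B}$ holds, then on average at most $g/2$ of them are not poor.
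So with probability at least $1/3$, at least $g/4=m$ of them are poor.
By Lemma~\ref{lem:moment}, $\Prob[\mathcal{B}]\leq3\binom{g}{m}2^{-3q^7/4}\leq2^{-q^7/2}$.

It remains to show that $uv$ is not bad when $\mathcal{B}$ does not hold.
Fix such candidates, and let $s$ be a uniform selection.
The function $f=\log R_s$ depends only on the at most $2q^9$ values $s(w)$ with $w\in Y$.
By~\ref{R1}, the constraints due to one vertex $w$ add between $0$ and $2$ to $f$, so changing $s(w)$ changes $f$ by at most $2$.
By Lemma~\ref{lem:McD},
\[
\Prob[|f-\E f|\geq q^5]\leq2\exp(-q/4)<\Delta^{-4}.
\]
Since $f\leq\log\beta+q^5$ with probability more than $1/2$, we deduce that $\E f\leq\log\beta+2q^5$.
Hence $\Prob[f>\log\beta+3q^5]<\Delta^{-4}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Generate the candidates by giving each copy an independent uniform linear order on $\F^{t_0+i+1}$, and taking the first element of the set from which its vector is to be drawn.
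The candidates of $w$ are then determined by the orders at the vertices reachable from $w$ by descending paths.
So each event of Lemma~\ref{lem:bad} is determined by the orders at distance at most $L$ in $G$ from the vertex or edge concerned.
It shares variables with at most $\Delta^{2L+3}=2^{\bigO(q^6\log q)}$ other such events.
By Lemmas~\ref{lem:LLL} and~\ref{lem:bad}, we can fix the candidates so that nothing is blocked or bad.

Now choose a uniform selection $s$.
It fails at a given vertex or edge of $G\langle Z\rangle$ with probability at most $\Delta^{-4}$.
Each of these events depends on at most $2\Delta$ of the independent variables $s(w)$, and each variable is involved in at most $\Delta+\Delta^2$ events.
So each event shares variables with at most $4\Delta^3$ others.
By Lemma~\ref{lem:LLL}, some selection fails nowhere, and it yields an $(i+1)$-configuration.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

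\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Let $c>\log3$. By Theorem~\ref{thm:main}, there is a constant $C'$ such that $\diam(\I(H))\leq c\Delta(H)+C'$ for every graph $H$.
Let $G_0=G$, and let $G_{k+1}$ be obtained from $G_k$ by deleting a vertex of maximum degree (with $G_{k+1}=G_k$ if $G_k$ has no edge).
Deleting a vertex lowers the inversion diameter by at most one~\cite[Lemma~2.1]{HHR26}.
So, with $d=\diam(\I(G))-C'$, we have $\Delta(G_k)\geq(d-k)/c$ for all $k\geq0$.
If $d>0$, then $|E(G)|=\sum_{k\geq0}\Delta(G_k)\geq d^2/(2c)$.
Hence $\diam(\I(G))\leq\sqrt{2c|E(G)|}+C'$, and $c>\log 3$ was arbitrary.
\end{proof}

\section{Conclusion and further work}\label{sec:conclusion}

The maximum inversion diameter of a graph with maximum degree $\Delta$ is now known to lie between $\Delta$ and $(\log3+o(1))\Delta$.
We have not been able to prove Conjecture~\ref{conj:Delta}, even asymptotically.

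\begin{problem}\label{pb:asymptotic}
Is $\diam(\I(G))\leq(1+o(1))\Delta(G)$ for all graphs $G$?
\end{problem}

Lemma~\ref{lem:bicliques} is tight when $G$ is complete, since each vertex of $X$ may then join $P$, join $Q$, or stay out.
So the constant $\log3$ cannot be lowered by a better count of bicliques alone.
One would have to exploit the signs of the Gauss sums, for instance by choosing the products $\x_w\cdot\x_w$, and those on certain non-edges, according to $\pi$.

The proof of Theorem~\ref{thm:sparse} suggests another route. A positive answer to the next question would settle Problem~\ref{pb:asymptotic} by induction on the number of vertices.

\begin{problem}
Is there a function $s(\Delta)=o(\Delta)$ such that, for every graph $G$ of maximum degree at most $\Delta$, every $\pi\colon E(G)\to\F$ and every vertex $v$, any realisation on $G-v$ in dimension $\Delta+s(\Delta)$ can be turned into a realisation on $G$ by choosing a vector for $v$ and changing only the vectors of $N(v)$?
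\end{problem}

\end{document}
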